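\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
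\DeclareMathOperator{\qgr}{qgr}

\title[D-critical locus structure for matrix factorizations]{D-critical locus structure on moduli of matrix factorizations and the Donaldson-Thomas invariants of Kleinian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that versal families of matrix factorizations of an isolated hypersurface singularity in any odd number of variables are d-critical loci, with a d-critical structure given by a residue formula. We then determine the resulting vanishing cycle cohomology for every Cohen-Macaulay module over a Kleinian singularity. It is the total cohomology of the Nakajima quiver varieties of the same Dynkin type. In particular, the values of the Behrend function are the dimensions of the standard modules of the quantum loop algebra.

{\bf Subject:} 14N35, 13C14, 14B07
\end{abstract}

\maketitle

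\section{Introduction}

Donaldson-Thomas (DT) invariants count sheaves on a Calabi-Yau threefold \cite{Tho00}. Their refinements exist because the moduli spaces are locally critical loci. The Euler characteristics of the Milnor fibers give the Behrend function \cite{Beh09}, their cohomology gives a perverse sheaf \cite{BBDJS15}, and their motivic classes give motivic DT invariants \cite{BBS13,BJM19}. Joyce's d-critical loci \cite{Joy15} encode the compatibility between local potentials which these constructions need.

A d-critical structure can be obtained by truncating a $-1$-shifted symplectic structure \cite{PTVV13,BBJ19}, or by writing down potentials and comparing them. Katz and Shi \cite{KS20} took the second route for Hilbert schemes of points on local $\mathbb{P}^2$ and local $\mathbb{F}_n$, and computed the resulting invariants. They asked whether the two routes lead to the same structure, and this is now known \cite{KS22,RS}.

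All of this concerns $\ZZ$-graded Calabi-Yau categories of dimension three. Now let $f\in\CC[[x_1,\dots,x_n]]$ have an isolated critical point. The matrix factorizations of $f$, which correspond to maximal Cohen-Macaulay modules over $\{f=0\}$, form a $\ZZ/2$-graded category. If $n$ is odd, obstructions in this category are dual to deformations \cite{KL03,Mur13}, as they are on a Calabi-Yau threefold. The results of \cite{PTVV13,BBJ19} do not apply directly, since there are Ext groups in infinitely many positive and negative degrees. Nevertheless, physics predicts an effective superpotential \cite{HLL05,Car09}. As a formal power series attached to one factorization, it can be obtained from Shklyarov's Calabi-Yau structure \cite{Shk17} and the theory of cyclic minimal models \cite{KSo09}.

In this paper we first show that, for every odd $n$ and every $f$, versal families of matrix factorizations are algebraic d-critical loci. The structure is given by a residue formula and is compatible with isomorphisms and pullback of families.

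We then compute the local invariants for all Kleinian singularities. Let $\Gamma\subset SL_2(\CC)$ be a nontrivial finite group with nontrivial irreducible representations $\rho_1,\dots,\rho_r$. Let $M$ be the maximal Cohen-Macaulay module on $\CC^2/\Gamma$ attached to $\bigoplus\rho_i^{w_i}\neq0$, and put $N=\dim\Ext^1(M,M)$. The miniversal deformation space of $M$ is the critical locus of a weighted homogeneous polynomial $W_0$ on $\Ext^1(M,M)$, whose singularities are in general not isolated. We prove that
\begin{equation*}
\widetilde H^{k-1}\big(W_0^{-1}(1),\ZZ\big)\simeq\bigoplus_{\bv}H^{k-N+\dim\fM(\bv,\bw)}\big(\fM(\bv,\bw),\ZZ\big),
\end{equation*}
where the $\fM(\bv,\bw)$ are the Nakajima quiver varieties of the finite Dynkin diagram of $\Gamma$. It follows that the Behrend function at $M$ is $\prod d_i^{w_i}$, where $d_i$ is the dimension of the $i$th fundamental module of the quantum loop algebra.

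The closest earlier work is the following. Ishii \cite{Ish00} described the stratification of the \emph{reduced} deformation spaces by isomorphism type. Vanishing cycles depend on the nonreduced structure. Knapp and Omer \cite{KO06} computed superpotentials in examples using Massey products. For $2\times2$ factorizations they recognized the potentials of the Kazama-Suzuki models of Hermitian symmetric spaces, see also \cite{EWY01}, and they found no such interpretation for larger factorizations. Our formula supplies a representation-theoretic interpretation for all of them. The proof uses the relation between quiver varieties and bundles on smoothings of $\CC^2/\Gamma$, due to Kronheimer and Nakajima \cite{KN90}, in the algebraic form of \cite{BGK02}.

Two things are not done here. We do not construct an orientation for general families of factorizations, and our computation is in cohomology rather than in the monodromic Grothendieck ring.

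\subsection{Outline of the paper}
Section 2 states the results which we quote. In Section 3 we construct a closed $1$-form from the Chern character of an approximate factorization, and show that its primitive is a d-critical structure (Theorem~\ref{thm:dcrit}). In Section 4 we specialize to Kleinian singularities and deform $W_0$ to a Morse-Bott function whose critical locus is a union of quiver varieties (Proposition~\ref{prop:quiver}). In Section 5 we show that this deformation preserves vanishing cohomology, which gives the formula above (Theorem~\ref{thm:main}).

\subsection{Notations}
We work over $\CC$. Commutators, tensor products and the supertrace $\str$ follow the sign rule for the total parity of matrix-valued differential forms. Dimensions are complex dimensions.

\section{Background}

\subsection{D-critical loci}
Let $Y$ be a scheme of finite type. By \cite[Theorem 2.1 and Proposition 2.3]{Joy15} there is a sheaf $\cS^0_Y$, with pullback maps along morphisms of schemes, which has the following description. If $Y$ is embedded in a smooth scheme $P$ with ideal $I$, then a section of $\cS_Y^0$ is a class $W\in\cO_P/I^2$ which vanishes on $Y^{red}$ and satisfies $dW\in I\Omega^1_P$. Pullback is induced by pullback of functions.

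\begin{definition}[\cite{Joy15}]
A d-critical locus is a pair $(Y,s)$ with $s\in H^0(\cS^0_Y)$, such that Zariski locally $Y$ is the critical scheme of a regular function on a smooth scheme, and this function represents $s$.
\end{definition}

Suppose that $Y$ is the critical scheme of a nonzero weighted homogeneous polynomial $W$ on $\CC^N$ with positive weights, and that $0\in Y$. The stalk at $0$ of the perverse sheaf of vanishing cycles has cohomology $\widetilde H^{j+N-1}(W^{-1}(1))$ in degree $j$. The Behrend function is \cite{Beh09}
\begin{equation}\label{eq:behrend}
\nu_Y(0)=(-1)^N\big(1-\chi(W^{-1}(1))\big).
\end{equation}

\subsection{Matrix factorizations}
Let $n$ be odd, and let $f\in(x)^2\subset\CC[[x]]=\CC[[x_1,\dots,x_n]]$ have an isolated critical point. A matrix factorization of $f$ is an odd endomorphism $Q$ of a finite free $\ZZ/2$-graded $\CC[[x]]$-module $E$ with $Q^2=f$. The cokernel of $Q:E^{odd}\to E^{even}$ is a maximal Cohen-Macaulay module over $\CC[[x]]/(f)$. Every such module arises in this way, and it determines $Q$ up to isomorphism and trivial summands \cite{Eis80}.

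The operator $[Q,-]$ is a differential on $\End(E)$. We write $H^0(Q)$ and $H^1(Q)$ for its even and odd cohomology. Both are annihilated by $f$ and by the $\partial_if$, because $2f=[Q,Q]$ and $\partial_if=[Q,\partial_iQ]$. Let $\tau_0$ be the Grothendieck residue on $n$-forms with denominators $\partial_1f,\dots,\partial_nf$.

\begin{theorem}[\cite{Mur13}]\label{thm:KL}
The Kapustin-Li formula
\begin{equation*}
\langle\beta,\alpha\rangle=\frac1{n!}\,\tau_0\str\big(\beta\alpha\,(d_xQ)^n\big)
\end{equation*}
defines a perfect pairing $H^0(Q)\otimes H^1(Q)\to\CC$.
\end{theorem}

A \emph{family} of factorizations over $Y$ is given on affine open subsets $\Spec D$ by odd matrices $Q$ over $D[[x]]$ with $Q^2=f$, glued by even invertible matrices. It is \emph{versal} at a closed point $y$ if the map from $\operatorname{Spf}\widehat\cO_{Y,y}$ to the deformation functor of $Q_y$ is formally smooth.

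\subsection{Kleinian singularities and quiver varieties}\label{subsec:klein}
Let $\Gamma\subset SL_2(\CC)$ be finite and nontrivial, with irreducible representations $\rho_0,\dots,\rho_r$, where $\rho_0$ is trivial. Let $h$ be the Coxeter number of its Dynkin diagram. Then
\begin{equation*}
R=\CC[u,v]^\Gamma=\CC[x_1,x_2,x_3]/(f),\qquad \deg f=2h,\qquad \sum\deg x_i=2h+2,
\end{equation*}
where $\deg u=\deg v=1$. The maximal Cohen-Macaulay modules over the completion of $R$ are the completions of the graded modules
\begin{equation}\label{eq:M}
M=(U\otimes\CC[u,v])^\Gamma,\qquad U=\bigoplus_{i=0}^r\rho_i^{w_i},
\end{equation}
by \cite{Her78}. In particular, every factorization of $f$ over $\CC[[x]]$ is isomorphic to a homogeneous one. We put $\bw=(w_1,\dots,w_r)$.

Fix a central element $\zeta\in\CC\Gamma$ which has trace zero on the regular representation, and such that $\sum_{i\ge1}a_i\tr(\zeta|\rho_i)\ne0$ for every root $(a_i)$ of the finite root system. Consider the graded algebra
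\begin{equation*}
S=\big(\CC\langle u,v\rangle[t]\,\#\,\Gamma\big)/([v,u]-\zeta t^2),\qquad\deg t=1.
\end{equation*}
Let $e\in\CC\Gamma$ be the idempotent of $\rho_0$, and put $\tR=eSe$.

\begin{theorem}[\cite{CBH98}]\label{thm:CBH}
The algebra $S$ is free over $\CC[t]$, and $S/tS=\CC[u,v]\#\Gamma$. The quotient $\bar S=S/(t-1)$ satisfies $\bar Se\bar S=\bar S$, and $e\bar Se$ is commutative of finite global dimension.
\end{theorem}

Thus $\tR=\CC[x,t]/(f_t)$, where $f_t$ is homogeneous of degree $2h$ in $(x,t)$, we have $f_0=f$, and the surface $f_1=0$ is smooth.

Write $\qgr$ for the category of finitely generated graded right modules modulo finite-dimensional ones. The graded $\CC[t]$-module $S/SeS$ is finite-dimensional modulo $t$, because $\Gamma$ acts freely on $\CC^2\setminus0$. Its fiber at $t=1$ is zero, so it is itself finite-dimensional. Hence $\cF\mapsto\cF e$ is an equivalence
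\begin{equation}\label{eq:morita}
\qgr S\simeq\qgr\tR,
\end{equation}
and the same holds modulo $t$.

For a $\Gamma$-module $V$, let $\fM^\zeta(V,U)$ be the variety of triples of $\Gamma$-maps
\begin{equation*}
\mathsf B:V\to V\otimes\CC^2,\qquad\mathsf I:U\to V,\qquad\mathsf J:V\to U,\qquad[\mathsf B,\mathsf B]+\mathsf I\mathsf J=\zeta|_V,
\end{equation*}
such that $\mathsf I(U)$ generates $V$ under $\mathsf B$, modulo the free action of $\operatorname{Aut}_\Gamma(V)$. A triple defines a complex
\begin{equation}\label{eq:monad}
V\otimes_\Gamma S(-1)\to\big((V\otimes\CC^2)\oplus U\big)\otimes_\Gamma S\to V\otimes_\Gamma S(1).
\end{equation}
Its differentials are the Koszul differentials of $(u,v)$ plus $t$ times maps linear in $(\mathsf B,\mathsf I,\mathsf J)$. For $\cF\in\qgr S$ put $H^i(\cF)=\Ext^i_{\qgr S}(S,\cF)$. A \emph{framing} of $\cF$ is an isomorphism $\cF/t\cF\simeq U\otimes_\Gamma S/tS$ in $\qgr$.

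\begin{theorem}[{\cite[Sections 1.3 and 4]{BGK02}}]\label{thm:BGK}
In $\qgr S$ the complex \eqref{eq:monad} has cohomology only in the middle. Taking this cohomology is a bijection from $\fM^\zeta(V,U)$ to the set of isomorphism classes of framed torsion free objects $\cF$ with $H^1(\cF(-1))\simeq V$.
\end{theorem}

About torsion freeness we only need that subobjects of finite sums $\bigoplus S(k_j)$ have this property. We also note that \eqref{eq:monad} gives $H^0(\cF(-1))=H^2(\cF(-1))=0$, since $S(-1)$ and $S(-2)$ have no cohomology and $S$ has only $H^0$.

If $V=\bigoplus_{i\geq1}\rho_i^{v_i}$ has no invariants, we write $\fM(\bv,\bw)=\fM^\zeta(V,U)$. This is a quiver variety of finite Dynkin type with generic parameter. Its diffeomorphism type does not depend on that parameter \cite[Corollary 4.2]{Nak94}.

\begin{theorem}[\cite{Nak94,CB01,Nak01}]\label{thm:nak}
Each nonempty $\fM(\bv,\bw)$ is smooth, connected and of even dimension. Its integral cohomology is free and lies in even degrees. The sum $\sum_\bv\chi(\fM(\bv,\bw))$ is the dimension of a standard module of highest weight $\bw$ of the quantum loop algebra. It equals $\prod_{i=1}^r d_i^{w_i}$, where $d_i$ is the dimension of the $i$th fundamental module.
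\end{theorem}

\section{D-critical Locus Structure on Families of Matrix Factorizations}\label{sec:dcrit}

The construction is modeled on Quillen's superconnection formula for the Chern character \cite{Qui85}. For Chern characters of matrix factorizations see \cite{PV12}. We apply the formula to a matrix which is a factorization only along a subscheme.

Section~\ref{sec:def} needs a relative version, so we begin by treating two cases together.
\begin{enumerate}
\item[(a)] $\Lambda=\CC$, and $f\in\CC[[x]]$ has an isolated critical point.
\item[(b)] $\Lambda=\CC[t]$, and $f\in\Lambda[x]$ is homogeneous for positive weights of $x$ and $t$, with $f|_{t=0}$ having an isolated critical point.
\end{enumerate}
Let $\Omega^p_x$ denote the $p$-forms in $x$, with power series coefficients in case (a) and coefficients in $\Lambda[x]$ in case (b). We write $df$ for $d_xf$. In both cases the Koszul complex $(\Omega_x^\bullet,df\wedge)$ is exact below degree $n$, and $\Omega^n_x/df\wedge\Omega_x^{n-1}$ is finite and free over $\Lambda$. In case (b), let $\tau_0$ be a homogeneous $\Lambda$-linear functional on this quotient which reduces to the residue at $t=0$.

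The next lemma is an elementary substitute for K.~Saito's higher residues \cite{Sai83}.

\begin{lemma}\label{lem:tau}
Put $\tau_{-1}=0$. There are $\Lambda$-linear maps $\tau_k:\Omega^n_x\to\Lambda$ for $k\geq1$, homogeneous in case (b), such that
\begin{equation}\label{eq:tau}
\tau_k(df\wedge\eta)=-\tau_{k-1}(d_x\eta)\qquad\text{for all }k\ge0,\ \eta\in\Omega_x^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
The relation holds for $k=0$. Suppose that it holds up to $k-1$. If $df\wedge\eta=0$, then $\eta=df\wedge\eta'$, so that
\begin{equation*}
\tau_{k-1}(d_x\eta)=-\tau_{k-1}(df\wedge d_x\eta')=\tau_{k-2}(d_x^2\eta')=0.
\end{equation*}
Hence \eqref{eq:tau} defines $\tau_k$ on $df\wedge\Omega_x^{n-1}$. It extends to $\Omega^n_x$ because the quotient is free.
\end{proof}

We fix the $\tau_k$ once and for all. In case (a), induction using \eqref{eq:tau} shows that each $\tau_k$ depends on only finitely many Taylor coefficients. It therefore applies to power series with coefficients in any vector space.

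Let $P=\Spec A$ be smooth over $\Lambda$, with relative de Rham differential $\delta$, and put $d=d_x+\delta$. Let $Q$ be an odd matrix over $A[[x]]$ in case (a), or over $A[x]$ in case (b). Put
\begin{equation*}
F=Q^2-f.
\end{equation*}
Let $I\subset A$ be an ideal containing all coefficients of $F$, and let $Y=\Spec A/I$. Choose a connection $\nabla=d+\vartheta$, where $\vartheta$ is a $1$-form with values in even matrices. For a formal variable $\lambda$, put
\begin{equation*}
K=(\nabla+\lambda Q)^2-\lambda^2f=\nabla^2+\lambda[\nabla,Q]+\lambda^2F.
\end{equation*}
Let $\gamma_k$ be the part of form degree $n+1$ in the coefficient of $\lambda^{n+1+2k}$ in $\str e^K$. Comparing the form degree with the power of $\lambda$, we see that
\begin{equation}\label{eq:count}
\text{a term of $\gamma_k$ with $c$ factors $\nabla^2$ has exactly $k+c$ factors $F$.}
\end{equation}
In particular the coefficients of $\gamma_k$ lie in $I^k$. Write $\gamma_k^{p,q}$ for the component of degree $p$ in the $dx_i$ and of degree $q$ along $P$. We write the forms on $P$ on the left, and let the $\tau_k$ act on the forms in $x$. Define
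\begin{equation}\label{eq:omega}
\omega=\sum_{k\ge1}\tau_{k-1}\big(\gamma_k^{n,1}\big)\in I\widehat\Omega^1_{P/\Lambda},
\end{equation}
where the hat denotes $I$-adic completion.

\begin{proposition}\label{prop:closed}
The form $\omega$ is closed.
\end{proposition}

\begin{proof}
We have $[\nabla+\lambda Q,K]=-\lambda^2df$, and hence $d\str e^K=-\lambda^2df\wedge\str e^K$. This says that $d\gamma_k=-df\wedge\gamma_{k-1}$. The component of bidegree $(n,2)$ is
\begin{equation*}
\delta\gamma_k^{n,1}=-d_x\gamma_k^{n-1,2}-df\wedge\gamma_{k-1}^{n-1,2}.
\end{equation*}
By \eqref{eq:tau} we get
\begin{equation*}
\delta\omega=\sum_{k\ge1}\Big(\tau_{k-2}\big(d_x\gamma_{k-1}^{n-1,2}\big)-\tau_{k-1}\big(d_x\gamma_k^{n-1,2}\big)\Big).
\end{equation*}
The sum telescopes, and its $k$th partial sum has coefficients in $I^k$.
\end{proof}

We next identify $\omega$ modulo $I^2$. Vector fields on $P$ are always taken relative to $\Lambda$.

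\begin{lemma}\label{lem:leading}
Let $\nabla=d$, and let $\xi$ be a vector field on $P$.

(i) Let $y\in Y$ be a closed point, with $t=0$ in case (b), and let $\fm\subset A$ be its ideal. Let $\ell:I/\fm I\to\CC$ be linear. Then $\beta=\ell(F)$ is a cocycle for $Q_y$. If $\alpha=\xi(Q)|_y$ is a cocycle, then $\ell(\omega(\xi))=\pm\langle\beta,\alpha\rangle$.

(ii) If $\xi(Q)\equiv[Q,g]$ modulo $I$ for an even matrix $g$, then $\omega(\xi)\equiv0$ modulo $I^2$.
\end{lemma}

\begin{proof}
Both $F$ and $dQ$ have even total parity, so $\gamma_1=\str(F(dQ)^{n+1})/(n+1)!$. Therefore
\begin{equation}\label{eq:leading}
\omega(\xi)\equiv\pm\frac1{(n+1)!}\sum_{i=0}^n\tau_0\str\big(F(d_xQ)^i\,\xi(Q)\,(d_xQ)^{n-i}\big)\pmod{I^2}.
\end{equation}
We may compute modulo the $\partial_jf$, since $\tau_0$ kills their multiples. We have $[Q,F]=0$, and $[Q,d_xQ]=-d_x(f+F)$ vanishes modulo $I$ and the $\partial_jf$.

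In (ii), it follows that each product in \eqref{eq:leading} is congruent to the commutator of $Q$ with $F(d_xQ)^ig(d_xQ)^{n-i}$. Its supertrace is zero.

In (i), applying $\ell$ to $[Q,F]=0$ shows that $\beta$ is a cocycle. Applying $d_x$ to $[Q_y,\alpha]=0$ gives $[d_xQ_y,\alpha]=[Q_y,d_x\alpha]$. So $\alpha$ commutes with the cocycle $d_xQ_y$ up to a coboundary, and the supertrace kills coboundaries. After applying $\ell$, all $n+1$ terms of \eqref{eq:leading} are therefore equal to $\tau_0\str(\beta\alpha(d_xQ_y)^n)$.
\end{proof}

For the rest of this section we are in case (a).

\begin{proposition}\label{prop:section}
There is a unique $W\in\widehat A$ which vanishes on $Y^{red}$ and satisfies $\delta W=\omega$. Its class $s\in H^0(\cS^0_Y)$ depends only on the isomorphism class of the family $Q|_Y$. Consequently every family of factorizations over a scheme $Y$ of finite type determines a section $s\in H^0(\cS_Y^0)$, compatibly with pullback.
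\end{proposition}

\begin{proof}
By \cite[Chapter IV, Theorem 1.1]{Har75}, the analytic de Rham complex of $P$ completed along $Y$ resolves the constant sheaf on $Y^{an}$, and its hypercohomology agrees with the cohomology of $\widehat\Omega^\bullet_P$. So $\omega$ has local analytic primitives. These are locally constant on $Y^{red}$ because the coefficients of $\omega$ lie in $I$. If we normalize them to vanish on $Y^{red}$, they glue. Hence the class of $\omega$ is zero, and $W$ exists. It is unique because $H^0(\widehat\Omega_P^\bullet)$ consists of the locally constant functions.

Fix $P$, and consider two choices of matrix and connection whose matrices are isomorphic over $Y$. After shrinking $P$ around $Y$ we can lift the isomorphism to an invertible matrix. Conjugating both the matrix and the connection does not change $\omega$. We are reduced to comparing $(\nabla,Q)$ and $(\nabla+\vartheta',Q+Q')$, where $Q'$ has coefficients in $I$.

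Apply the construction to $(\nabla+b\vartheta',Q+bQ')$ on $P\times\mathbb A^1$, with $b$ the coordinate on $\mathbb A^1$. A term of $\omega$ containing $db$ arises in one of two ways. It may contain $db\,Q'$, and it then also contains a factor $F$. Or it may contain the curvature term $db\wedge\vartheta'$, and it then contains at least two factors $F$ by \eqref{eq:count}. Thus $\partial W/\partial b\equiv0$ modulo $I^2$. So the restrictions of $W$ to $b=0$ and $b=1$ agree modulo $I^2$.

Finally, $\omega$ and $W$ commute with pullback along morphisms of pairs $(P',Y')\to(P,Y)$. Two embeddings of $Y$ in $P$ and $P'$ can both be compared with the embedding in $P\times P'$, so $s$ is independent of the embedding. The same device handles any morphism $Y'\to Y$. In particular the local sections glue.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:dcrit}
Let $n$ be odd and let $f\in\CC[[x_1,\dots,x_n]]$ have an isolated critical point. Suppose that a family of matrix factorizations of $f$ over a scheme $Y$ of finite type is versal at $y$. Then $(Y,s)$ is a d-critical locus in a Zariski neighborhood of $y$.
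\end{theorem}

\begin{proof}
After shrinking $Y$, choose an embedding $Y\subset P=\Spec A$ with $\dim P=\dim T_yY$, and a lift $Q$ of the family. Let $\fm$ be the ideal of $y$, so that $I\subset\fm^2$. Choose $W'\in A$ congruent to $W$ modulo $I^2$. For every vector field $\xi$ we have $\xi(I)\subset\fm$, and hence
\begin{equation*}
\xi(W')\in I,\qquad\xi(W')\equiv\omega(\xi)\pmod{\fm I}.
\end{equation*}
By Nakayama's lemma it suffices to show that the $\omega(\xi)$ span $I/\fm I$.

Suppose that a nonzero functional $\ell$ on $I/\fm I$ kills them all. The matrices $\xi(Q)|_y$ are cocycles since $\xi(F)|_y=0$, and they span $H^1(Q_y)$ by versality. Lemma~\ref{lem:leading}(i) and Theorem~\ref{thm:KL} show that $\ell(F)=[Q_y,\eta]$ for some odd $\eta$. Let $I'\subset I$ be the kernel of $\ell$, and choose $a\in I$ with $\ell(a)=1$. Then
\begin{equation*}
(Q-a\eta)^2\equiv f+F-a\,\ell(F)\equiv f\pmod{I'}.
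\end{equation*}
So the family extends from $A/I$ to $A/I'$.

By the Artin-Rees lemma, choose $k\geq2$ with $I\cap\fm^k\subset\fm I$. Then $D'=A/(I'+\fm^k)$ has length one more than $D=A/(I+\fm^k)$. By versality, $\widehat\cO_{Y,y}\to D$ lifts to a homomorphism $\widehat\cO_{Y,y}\to D'$. This lift is surjective on cotangent spaces, hence surjective. But it factors through $\widehat\cO_{Y,y}/\fm^k=D$, a contradiction.
\end{proof}

\noindent
{\bf Remark.} Suppose that $f$ is weighted homogeneous of degree $m$, and that $\sum\deg x_i=(n-3)m/2$. Then Theorem~\ref{thm:KL} pairs the degree $m$ part of $H^0(Q)$ with the degree $m/2$ part of $H^1(Q)$. The proof therefore also applies to families which are versal among factorizations homogeneous of degree $m/2$. An example is the affine scheme of all such factorizations on a fixed graded free module. For a quintic in five variables, these factorizations describe the derived category of the quintic threefold \cite{Orl09}. We have not compared the resulting structure with that of \cite{PTVV13,BBJ19}.

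\section{Deformations of Modules over Kleinian Singularities}\label{sec:def}

We return to the notation of Section~\ref{subsec:klein}, and fix $M$ as in \eqref{eq:M} with $\bw\ne0$. The minimal graded resolution of $M$ over $\CC[x]$ gives a factorization $Q_0$ of $f$ on a graded free module $E$. We shift the grading of $E^{odd}$ so that $Q_0$ has degree $h$. The degrees occurring in $\cE=\End_{\CC[x]}(E)$ are bounded below.

The space $H^0(Q_0)$ is a quotient of $\End_R(M)=(\End U\otimes\CC[u,v])^\Gamma$. The part of $H^1(Q_0)$ of degree $h+k$ is $\Ext^1_R(M,M)_k$. Since $M$ has depth two, $\Ext^1_R(M,M)$ embeds in $(\End U\otimes H^1(\CC^2\setminus0,\cO))^\Gamma$, which has negative degrees. Hence
\begin{equation}\label{eq:degrees}
H^0(Q_0)\text{ lies in degrees }\geq0,\qquad H^1(Q_0)\text{ lies in degrees }<h.
\end{equation}

We use the graded form of Kuranishi's construction. Choose a decomposition $\cE=H\oplus B\oplus C$ of vector spaces, compatible with degree and parity, in which $B$ is the space of coboundaries and $H\oplus B$ is the space of cocycles. Let $p_H$ and $p_B$ be the projections. Put $T=H^{odd}\simeq\Ext^1_R(M,M)$. Choose a homogeneous basis $\alpha_1,\dots,\alpha_N$ of $T$, with dual coordinates $z_i$ of degree $h-\deg\alpha_i>0$. Put $A=\CC[z,t]$ and $\fm=(z,t)$.

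There is a unique $c\in C^{odd}\otimes\fm$, homogeneous of total degree $h$, such that
\begin{equation}\label{eq:kur}
Q=Q_0+\sum z_i\alpha_i+c\qquad\text{satisfies}\qquad p_B(Q^2-f_t)=0.
\end{equation}
Indeed, the equation reads $[Q_0,c]=-p_B\big((\sum z_i\alpha_i+c)^2+f-f_t\big)$. It is solved uniquely order by order in $\fm$, and the process stops because $\cE$ is bounded below.

Let $I\subset A$ be the ideal generated by the coefficients of $F=Q^2-f_t$. Let $Y\subset T\times\mathbb A^1$ be its zero scheme, with fibers $Y_t\subset T$. For every $A$-algebra $D$,
\begin{equation}\label{eq:bij}
p_B[Q,-]:C\otimes D\to B\otimes D\quad\text{is bijective.}
\end{equation}
To see this, compose with the inverse of $[Q_0,-]:C\to B$. The result is the identity plus an operator which strictly lowers the degree in $\cE$.

\begin{proposition}\label{prop:potential}
(i) The family over $Y_0$ is miniversal at the origin.

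(ii) The scheme $Y_t$ is smooth for $t\ne0$.

(iii) There is a homogeneous $W\in A$ of degree $2h+2$ with $\delta W=\omega$, and $I$ is generated by the $\partial W/\partial z_i$.
\end{proposition}

\begin{proof}
Fix $t$ and $y\in Y_t$. Let $D'\to D$ be a small extension of local Artin rings with kernel $J$. Suppose that we are given a $D$-point of $Y_t$ centered at $y$, and a factorization $Q'$ of $f_t$ over $D'[x]$ lifting the pullback of $Q$. By \eqref{eq:bij} at $y$, we can conjugate $Q'$ by an element of $1+C^{even}\otimes J$ so that $p_B(Q'-Q_0)=0$. Put $z'=p_H(Q'-Q_0)$. Then $Q'-Q(z',t)$ lies in $C^{odd}\otimes J$ and is killed by $p_B[Q_y,-]$, so it is zero. Thus $z'$ is a $D'$-point of $Y_t$ which induces $Q'$.

At the origin the same argument applies to power series in $x$, because the decomposition of $\cE$ is graded. The Kodaira-Spencer map is the identity of $T$, so (i) follows. For $t\neq0$, the obstruction to the existence of $Q'$ lies in the cohomology of $(\cE,[Q_y,-])$. This cohomology is killed by $f_t$ and its partial derivatives, which generate the unit ideal. This proves (ii).

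For (iii) we use case (b) of Section~\ref{sec:dcrit} for $f_t$, with $\nabla=d$. The form $\gamma_k$ has degree $(4+2k)h$. The functional $\tau_0$ has degree $2-4h$, so $\tau_k$ has degree $2-4h-2kh$. Every term of \eqref{eq:omega} therefore has degree $2h+2$, and only finitely many are nonzero. By Proposition~\ref{prop:closed}, $\omega=\delta W$ for a homogeneous polynomial $W$ of that degree, and $\partial W/\partial z_i\in I$.

Write $F=F_H+F_C$ according to the decomposition of $\cE$. From $[Q,F]=0$ we get
\begin{equation*}
p_B[Q,F_C]=-p_B[Q-Q_0,F_H].
\end{equation*}
By \eqref{eq:bij}, $F_C\equiv0$ modulo $\fm I$. Now let $\ell$ be a functional on $I/\fm I$ which kills the $\partial W/\partial z_i$. Then $\ell(F)$ lies in $H^{even}$, and by Lemma~\ref{lem:leading}(i) it is orthogonal to every $\alpha_i$. So $\ell(F)=0$, which means that $\ell=0$. The graded Nakayama lemma finishes the proof.
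\end{proof}

We write $W_t$ for the restriction of $W$ to $T\times\{t\}$, so that $Y_t$ is the critical scheme of $W_t$. The function $W_0$ vanishes on $Y_0$ by Euler's formula. It thus represents the section $s$ of Proposition~\ref{prop:section}, for the $\tau_k$ specialized at $t=0$.

The first step of the next proof is the analogue for modules of Pinkham's description of deformations of negative weight \cite{Pin74}.

\begin{proposition}\label{prop:quiver}
There is an isomorphism $Y_1\simeq\coprod_\bv\fM(\bv,\bw)$.
\end{proposition}

\begin{proof}
By a \emph{lift} of $M$ we mean a finitely generated graded $\tR$-module $\tM$ without $t$-torsion, together with a graded isomorphism $\tM/t\tM\simeq M$. A lift has depth three.

\smallskip\noindent
\emph{Step 1: points of $Y_1$ correspond to isomorphism classes of lifts.} Given $y\in Y_1$, substitute $z_i=y_it^{\deg z_i}$ in $Q$. We get a homogeneous factorization $Q^y$ of $f_t$ over $\CC[x,t]$ which reduces to $Q_0$. Its cokernel $\tM_y$ is a lift.

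Conversely, the resolution of $M$ lifts to a resolution of any lift over $\CC[x,t]$. This gives a homogeneous factorization $Q'\equiv Q_0$ modulo $t$. Conjugating successively by elements of $1+t^kC^{even}$, for $k=1,2,\dots$, we arrange in finitely many steps that $p_B(Q'-Q_0)=0$. The equation in \eqref{eq:kur} then determines $Q'$ from $p_H(Q'-Q_0)$, order by order in $t$. So $Q'=Q^y$ for some $y\in Y_1$. This procedure works equally well for a family of lifts over an affine base, and gives a morphism from the base to $Y_1$.

Suppose that $\tM_y\simeq\tM_{y'}$ as lifts. The isomorphism comes from an even matrix $g$ of degree zero with $gQ^y=Q^{y'}g$. We may change $g$ by terms $Q^{y'}\eta+\eta Q^y$. Modulo $t$, the matrix $g$ induces the identity of $M$, so we can assume that $g=1+t^kg_k+\cdots$ with $k\geq1$. Then
\begin{equation*}
Q^{y}-Q^{y'}\equiv t^k[Q_0,g_k]\pmod{t^{k+1}}.
\end{equation*}
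The left side is killed by $p_B$, so $g_k$ is a cocycle. It has degree $-k$, so it is a coboundary by \eqref{eq:degrees}, and we can increase $k$. Eventually $g=1$, and hence $y=y'$.

\smallskip\noindent
\emph{Step 2: lifts correspond to points of $\coprod\fM(\bv,\bw)$.} Suppose that $V^\Gamma=0$, and multiply \eqref{eq:monad} on the right by $e$. We get a complex of graded $\tR$-modules which are free over $\CC[t]$. Modulo $t$ it is the sum of $M$ and the invariant part of the Koszul resolution of $V$, and the latter is exact. So the middle cohomology is a lift of $M$. This works in families, and Step 1 gives morphisms
\begin{equation}\label{eq:map}
\fM(\bv,\bw)\to Y_1.
\end{equation}

Conversely, let $\tM$ be a lift, and let $\cF\in\qgr S$ correspond to it under \eqref{eq:morita}. Then $\cF$ is framed. It is torsion free because $\tM$ is maximal Cohen-Macaulay over the domain $\tR$, and so embeds in a graded free module. Since $\tM$ has depth three, the natural map
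\begin{equation}\label{eq:ext}
\Ext^i_{\tR}(Se,\tM)_{-1}\to H^i(\cF(-1))
\end{equation}
is bijective for $i\leq1$ and injective for $i=2$. In particular $V=H^1(\cF(-1))$ has invariants $\Ext^1_{\tR}(\tR,\tM)_{-1}=0$.

Morphisms between graded modules of depth at least two are unchanged by passing to $\qgr$. Applying this to $\tM$ and to $M$, we see that isomorphisms of lifts are the same as isomorphisms of framed objects. By Theorem~\ref{thm:BGK}, the maps \eqref{eq:map} together form a bijection onto $Y_1$.

\smallskip\noindent
\emph{Step 3: the bijection is an isomorphism.} The graded pieces of the $\tM_y$ form vector bundles on $Y_1$. Choose a graded free resolution over $\tR$ of each isotypic summand of $Se$. Each isotypic part of the left side of \eqref{eq:ext} is then the fiberwise cohomology of a complex of vector bundles on $Y_1$. This cohomology vanishes for $i=0$ and $i=2$, so its dimension for $i=1$ is locally constant. Hence $\bv$ is locally constant on $Y_1$.

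Thus \eqref{eq:map} is a bijection from an irreducible variety onto an open and closed subset of the smooth scheme $Y_1$, whenever its source is nonempty. By Zariski's main theorem it is an isomorphism onto that subset.
\end{proof}

\section{DT Invariants of Kleinian Singularities}\label{sec:dt}

The critical locus of $W_0$ is usually not compact. A deformation of such a function by terms of lower weight can change its vanishing cohomology, because of contributions at infinity. The next lemma rules this out for $W_t$. Let
\begin{equation*}
\theta=\sum(\deg z_i)\,z_i\frac{\partial}{\partial z_i}
\end{equation*}
be the Euler vector field of $T$.

\begin{lemma}\label{lem:field}
For every $y\in Y_0$ there is a vector field $\xi=\sum\xi_i\,\partial/\partial z_i$, with $\xi_i\in A$, such that $\xi(W)=0$ and $\xi_y=\theta_y$.
\end{lemma}

\begin{proof}
Let $\theta_x$ be the Euler vector field in the variables $x$. For any factorization $Q'$ of $f$, the matrix $\theta_x(Q')-hQ'$ is a cocycle. Its class is preserved by isomorphisms, since for $Q''=gQ'g^{-1}$ we have
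\begin{equation*}
\theta_x(Q'')=g\,\theta_x(Q')\,g^{-1}+[\theta_x(g)g^{-1},Q''].
\end{equation*}
The class is zero if $Q'$ is homogeneous. Over $\CC[[x]]$, the factorization $Q_y$ is isomorphic to a homogeneous one. The cohomology of $(\cE,[Q_y,-])$ is killed by the $\partial_if$, so it is unchanged by completion. We conclude that $\theta_x(Q_y)-hQ_y$ is a coboundary in $\cE$.

Homogeneity of $Q$ says that, at $t=0$, the matrix $\theta(Q)+\theta_x(Q)-hQ$ is the commutator of $Q$ with a constant diagonal matrix. Hence $\theta(Q)|_y=[Q_y,g]$ for some $g\in\cE^{even}$.

By \eqref{eq:bij}, there is a unique $g'\in g+C^{even}\otimes A$ with $p_B[Q,g']=0$. Since $p_B\theta(Q)=0$, we have $g'|_y=g$. Define $\xi$ by $\sum\xi_i\alpha_i=p_H[Q,g']$. Then $\xi_y=\theta_y$. The difference $\Delta=\xi(Q)-[Q,g']$ lies in $C^{odd}\otimes A$, and
\begin{equation*}
p_B[Q,\Delta]=p_B\,\xi(F)-p_B[F,g']=-p_B[F,g']\equiv0\pmod I.
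\end{equation*}
So $\Delta\equiv0$ modulo $I$ by \eqref{eq:bij}. Lemma~\ref{lem:leading}(ii) now gives $\xi(W)\in I^2$. By Proposition~\ref{prop:potential}(iii) we can write $\xi(W)=\sum a_i\,\partial W/\partial z_i$ with $a_i\in I$. Replacing $\xi_i$ by $\xi_i-a_i$ does not change $\xi_y$, and makes $\xi(W)$ zero.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be the module \eqref{eq:M} with $\bw\neq0$, and let $N=\dim\Ext^1_R(M,M)$. Let $W_0$ be the potential of its miniversal deformation space. Then for every $k$,
\begin{equation*}
\widetilde H^{k-1}\big(W_0^{-1}(1),\ZZ\big)\simeq\bigoplus_{\bv}H^{k-N+\dim\fM(\bv,\bw)}\big(\fM(\bv,\bw),\ZZ\big).
\end{equation*}
In particular the left side is torsion free, and vanishes unless $k\equiv N$ modulo $2$.
\end{theorem}

\begin{proof}
We take $t$ real. Put $g_t=\operatorname{Re}W_t$ and $\varrho=\sum|z_i|^2$. Let $\BB=\{\varrho\le1\}\subset T$, with boundary $\Sigma$. The real Euler field $\theta+\bar\theta$ strictly increases $\varrho$ away from the origin, and it multiplies $g_0$ by $2h+2$.

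\smallskip\noindent
\emph{Step 1: a vector field along the boundary.} Let $y\in\Sigma$ satisfy $g_0(y)=0$. We claim that near $(y,0)\in T\times\mathbb R$ there is a smooth real vector field, tangent to the fibers $T\times\{t\}$, which kills $g_t$ and equals $\theta+\bar\theta$ at $(y,0)$. If $y\in Y_0$, take $\xi+\bar\xi$ with $\xi$ as in Lemma~\ref{lem:field}. If $y\notin Y_0$, the kernels of the $dg_t$ form a vector bundle near $(y,0)$ whose fiber there contains $\theta+\bar\theta$, and we take a local section.

These fields increase $\varrho$ near $(y,0)$. Patch them by a partition of unity and rescale. Since $\Sigma\cap\{g_0=0\}$ is compact, we obtain $\epsilon>0$ and a field $\Xi$, tangent to the fibers, such that
\begin{equation}\label{eq:Xi}
\Xi(g_t)=0,\quad\Xi(\varrho)=1\qquad\text{where }|\varrho-1|,\ |g_t|,\ |t|\le2\epsilon.
\end{equation}
Put
\begin{equation*}
X_t^{\pm}=\BB\cap\{g_t\le\pm\epsilon\}.
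\end{equation*}
The only critical value of $g_0$ on $T$ is zero. By \eqref{eq:Xi}, every $a$ with $0<|a|\le\epsilon$ is also a regular value of $g_0|_\Sigma$. Since $\BB$ is compact, there is $t_0\in(0,\epsilon)$ with the following properties for $0\le t\le t_0$. The critical values of $g_t$ at points of $\BB$ lie in $(-\epsilon,\epsilon)$, and $\pm\epsilon$ are regular values of $g_t|_\Sigma$. By Ehresmann's theorem for manifolds with corners, the pairs $(X_t^+,X_t^-)$ with $0\le t\le t_0$ are all homeomorphic.

\smallskip\noindent
\emph{Step 2: the pair at $t=0$.} Weighted scaling contracts $X_0^+$ to the origin. Since all values in $[-\epsilon,0)$ are regular, $X_0^-$ is homotopy equivalent to $\BB\cap\{g_0<0\}$. By scaling, this is homotopy equivalent to $\{\operatorname{Re}W_0<0\}$, which is the product of a half plane and $W_0^{-1}(1)$. Hence
\begin{equation}\label{eq:zero}
H^k(X_0^+,X_0^-;\ZZ)\simeq\widetilde H^{k-1}(W_0^{-1}(1),\ZZ).
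\end{equation}

\smallskip\noindent
\emph{Step 3: the pair for $0<t\leq t_0$.} The critical \emph{scheme} $Y_t$ of $W_t$ is smooth, so the Hessian of $W_t$ is nondegenerate on its normal bundle. Thus $g_t$ is a Morse-Bott function, and its index along a component is the complex codimension of that component.

The flow of $\Xi$ preserves $g_t$, so $\Xi$ is tangent to $Y_t$. Hence $Y_t$ is transverse to $\Sigma$ for every $t\in(0,t_0]$. Weighted scaling identifies $Y_t\cap\BB$ with $Y_1\cap t^{-1}\BB$. As $t$ tends to zero these compact manifolds exhaust $Y_1$, and their boundaries are always cut out transversally. So $Y_t\cap\BB$ is homotopy equivalent to $Y_1$.

The flow of $\Xi$ also gives a collar of the part $\Sigma\cap\{|g_t|\le\epsilon\}$ of the boundary of $\BB\cap\{|g_t|\le\epsilon\}$. On this collar, $g_t$ is independent of the collar coordinate. Choose a metric which is a product there. The gradient of $g_t$ is then tangent to $\Sigma$, and Morse-Bott theory applies with no boundary contribution. It shows that, up to homotopy, $X_t^+$ is obtained from $X_t^-$ by successively attaching disc bundles over the components of $Y_t\cap\BB$.

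By Proposition~\ref{prop:quiver}, these components are homotopy equivalent to the nonempty $\fM(\bv,\bw)$, and the disc bundles have real rank $N-\dim\fM(\bv,\bw)$. They are orientable, because $H^1(\fM(\bv,\bw),\ZZ/2)=0$ by Theorem~\ref{thm:nak}. By the Thom isomorphism, the component indexed by $\bv$ contributes $H^{k-N+\dim\fM(\bv,\bw)}(\fM(\bv,\bw),\ZZ)$ in degree $k$. These groups are free, and are nonzero only for $k\equiv N$ modulo $2$. So all connecting maps vanish, and $H^k(X_t^+,X_t^-;\ZZ)$ is their direct sum. Comparison with \eqref{eq:zero} proves the theorem.
\end{proof}

\begin{corollary}\label{cor:behrend}
The Behrend function of the miniversal deformation space of $M$ takes the value
\begin{equation*}
\nu_{Y_0}(0)=\prod_{i=1}^rd_i^{\,w_i},
\end{equation*}
the dimension of a standard module of highest weight $\bw$ of the quantum loop algebra.
\end{corollary}

\begin{proof}
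By \eqref{eq:behrend} and Theorem~\ref{thm:main}, we have $\nu_{Y_0}(0)=\sum_\bv\chi(\fM(\bv,\bw))$. Now apply Theorem~\ref{thm:nak}.
\end{proof}

\noindent
{\bf Example.} In type $A_1$, the space $T$ consists of the $w\times w$ matrices $Z$. The scheme $Y_0$ is defined by $Z^2=0$, and $W_0$ is a multiple of $\tr Z^3$. The quiver varieties are homotopy equivalent to Grassmannians, and the theorem becomes
\begin{equation*}
\widetilde H^{k-1}(\{\tr Z^3=1\},\ZZ)\simeq\bigoplus_{j=0}^wH^{k-w^2+2j(w-j)}(\operatorname{Gr}(j,w),\ZZ).
\end{equation*}
The total rank is $2^w$.

\medskip\noindent
{\bf Example.} For a nonfree module of rank one in type $E_6$, the potential computed in \cite[(2.44)]{KO06} has degree $13$ in two variables of degrees $1$ and $4$. Its Milnor number is $(13-1)(13-4)/4=27$, in agreement with Corollary~\ref{cor:behrend}. Type $E_8$ has no nonfree module of rank one. For its indecomposable module of rank two, the corollary gives the value $249=248+1$.

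\medskip\noindent
{\bf Remark.} Since $W_0$ has degree $2h+2$, its monodromy has order dividing $2h+2$. Roots of unity of this order also govern the Euler characteristics of the Hilbert schemes of points of $\CC^2/\Gamma$, which Nakajima \cite{Nak21} computed from the quantum dimensions of the same standard modules. We do not know whether the monodromy acts on the standard module, up to sign, as the torus element whose trace is that quantum dimension.

\end{document}
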